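\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Distribution of Difference Quotients of Measurable Functions
with Applications to the Brezis--Ignat Problem on Constant Functions
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 26B35;
Secondary 46E35, 42B10, 26A45.\endgraf
{\it Key words and phrases.} Constant function, difference quotient,
non-local functional, Lipschitz approximation, positive definite kernel.}}
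\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}
\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
Let $\omega$ be continuous on $[0,\infty)$, positive on $(0,\infty)$, and zero at $0$.
Brezis asked for which $\omega$ the condition
$$\iint\omega\left(\frac{|u(x)-u(y)|}{|x-y|}\right)\frac{dx\,dy}{|x-y|^n}<\infty$$
forces a measurable function $u$ to be constant. Ignat proposed an integral criterion,
and Gobbino and Picenni showed that it fails in general. We solve the problem on
$\rn$, $n\ge2$, for all $\omega$ with $\liminf_{t\to\infty}\omega(t)>0$, with no
assumption on $u$: the criterion is $\int_0^\infty\omega(t)[t(1+t)]^{-1}\,dt=\infty$.
The hypothesis on $\omega$ is optimal, and it can be dropped if $u$ grows at most
linearly at infinity. On arbitrary domains of dimension $n\ge2$, Ignat's condition
recognizes constants among the functions locally in weak $L^1$. This is optimal as
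well, and it is false for $n=1$. The main tool is a positivity inequality, which shows
that in dimension at least two the distribution of the difference quotients cannot
avoid thin sets of slopes.}
\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega\subset\rn$ be open and connected, and let $u:\Omega\to\rr$ be measurable. Put
$$Q_u(x,y):=\frac{|u(x)-u(y)|}{|x-y|}.$$
A basic fact in the theory of Bourgain, Brezis, and Mironescu is that $u$ is constant
whenever $\iint Q_u(x,y)^p|x-y|^{-n}\,dx\,dy<\infty$ for some $p\in[1,\infty)$; see
\cite{BBM,B}. To see which features of the power $t^p$ matter here, let $\cw$ be the
class of continuous functions $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and
$\omega>0$ on $(0,\infty)$, and consider
$$E_\omega(u,\Omega):=\int_\Omega\int_\Omega\omega(Q_u(x,y))\,\frac{dx\,dy}{|x-y|^n}.$$
The problem of Brezis (see Ignat \cite{I}) is to decide for which $\omega\in\cw$ the
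finiteness of $E_\omega(u,\Omega)$ implies that $u$ is constant.

Ignat \cite{I} proved that, on bounded domains, the condition
\begin{equation}\label{ignat}
\int_1^\infty\frac{\omega(t)}{t^2}\,dt=\infty
\end{equation}
is necessary, and that $\liminf_{t\to\infty}\omega(t)/t>0$ is sufficient. He asked
whether \eqref{ignat} alone suffices. Gobbino and Picenni \cite{GP} answered in the
negative, by constructing a function whose difference quotients miss a sequence of
intervals tending to infinity. They also proved that \eqref{ignat} does suffice if $u$
has bounded variation, or if $u$ is bounded and approximately differentiable almost
everywhere. Level sets of difference quotients also characterize Sobolev norms; see
\cite{BVY,BSVY,D}.

The difficulty is that \eqref{ignat} says nothing about where $\omega$ is large. The
whole divergence may come from very thin and very sparse peaks. One therefore has to
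show that $Q_u$ takes \emph{almost every} large value often enough. We prove that on
$\rn$, $n\ge2$, this is the case, and obtain the following answer.

\begin{theorem}\label{main}
Let $n\ge2$, $\omega\in\cw$, and $\liminf_{t\to\infty}\omega(t)>0$. Then the following
statements are equivalent.
\begin{itemize}
\item[{\rm(i)}] Every measurable $u:\rn\to\rr$ with $E_\omega(u,\rn)<\infty$ is constant.
\item[{\rm(ii)}] $\displaystyle\int_0^\infty\frac{\omega(t)}{t(1+t)}\,dt=\infty$.
\end{itemize}
For an arbitrary $\omega\in\cw$, the equivalence remains true if {\rm(i)} is restricted
to the functions such that, for some $L\in(0,\infty)$,
\begin{equation}\label{growth}
|\{x\in\rn:\ |u(x)|>L(1+|x|)\}|<\infty.
\end{equation}
\end{theorem}

No local integrability of $u$ is assumed. Condition (ii) holds exactly when
\eqref{ignat} holds or $\int_0^1\omega(t)\,dt/t=\infty$; the second alternative comes
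from the pairs of distant points.

Theorem \ref{main} follows from a statement that does not involve $\omega$. For a
Borel set $S\subset(0,\infty)$, let
$$\mu_{u,\Omega}(S):=\int_\Omega\int_\Omega\one_S(Q_u(x,y))\,\frac{dx\,dy}{|x-y|^n}.$$
Then $E_\omega(u,\Omega)=\int\omega\,d\mu_{u,\Omega}$. If this is finite, then
$\mu_{u,\Omega}$ is \emph{locally finite}, that is, finite on compact subsets of
$(0,\infty)$. We measure the size of $\mu_{u,\Omega}$ on thin sets by
$$\rho_{u,\Omega}(t):=\inf\left\{\frac{\mu_{u,\Omega}(S)}{|S|}:\ S\subset[t,2t],\ |S|>0\right\},
\qquad t\in(0,\infty).$$

\begin{theorem}\label{density}
Let $n\ge2$, let $u:\rn\to\rr$ be measurable and satisfy \eqref{growth}, and suppose
that $\mu:=\mu_{u,\rn}$ is locally finite.
\begin{itemize}
\item[{\rm(i)}] If $u$ is not constant, there is $c>0$ such that
$\mu(S)\ge c\int_S[t(1+t)]^{-1}\,dt$ for all Borel sets $S\subset(0,\infty)$.
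\item[{\rm(ii)}] If $M:=\liminf_{t\to\infty}t^2\rho_{u,\rn}(t)<\infty$, then
$u\in BV_{\rm loc}(\rn)$ and $|Du|(\rn)\le CM$, where $C$ depends only on $n$.
\item[{\rm(iii)}] If $n\ge3$, then $\mu$ has a non-increasing density.
\end{itemize}
\end{theorem}

Our method is local, and on general domains it gives the following result. We write
$u\in L^{1,\infty}_{\rm loc}(\Omega)$ if
$\sup_{t>0}t|\{x\in K:\ |u(x)|>t\}|<\infty$ for each compact $K\subset\Omega$.

\begin{theorem}\label{local}
Let $n\ge2$, let $\Omega\subset\rn$ be open and connected, and let $\omega\in\cw$
satisfy \eqref{ignat}. Then every $u\in L^{1,\infty}_{\rm loc}(\Omega)$ with
$E_\omega(u,\Omega)<\infty$ is constant.
\end{theorem}

The next theorem shows that the lower bound on $\omega$ in Theorem \ref{main} and the
integrability in Theorem \ref{local} cannot be weakened, and that Theorem \ref{local}
is not a one-dimensional fact.

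\begin{theorem}\label{sharp}
\begin{itemize}
\item[{\rm(i)}] Let $n\ge1$, let $\omega_0\in\cw$ tend to $0$ at infinity, and let
$h:(0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There are $\omega\in\cw$
satisfying $\omega\ge\omega_0$ and \eqref{ignat}, and a non-constant $u:\rn\to\rr$ with
$E_\omega(u,\rn)<\infty$, such that, for each ball $B$ and all large $t$,
$$|\{x\in B:\ |u(x)|>t\}|\le h(t)/t.$$
\item[{\rm(ii)}] There are $\omega\in\cw$ satisfying \eqref{ignat} and a non-constant
$u:(0,1)\to\rr$ such that $E_\omega(u,(0,1))<\infty$ and
$\lim_{t\to\infty}t|\{|u|>t\}|=0$.
\end{itemize}
\end{theorem}

\begin{remark}
Two questions are not settled here. We give no criterion covering all $\omega\in\cw$
and all measurable functions at once; by Theorem \ref{sharp}(i), such a criterion
cannot be \eqref{ignat}. Also, we do not decide whether Theorem \ref{main} holds for $n=1$.
\end{remark}

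We now describe the proofs. A descent through dyadic scales shows that $u$ is
$Ct$-Lipschitz outside a set whose measure is controlled by the mass of $\mu$ on a
\emph{thick} interval $[t,\Lambda t]$. Working with dyadic scales in $\rn$, instead of
line by line, is the approach by which Dai et al.\ \cite{D} bound level sets of
difference quotients from above; our estimate goes the other way and is a Lipschitz
truncation in the sense of Acerbi and Fusco \cite{AF}. The new step is the passage from
thick intervals to thin sets. The Fourier transform of the kernel $|z|^{-n}\phi(v/|z|)$
on $\rn\times\rr$ is a spherical average of $\phi$. When $n\ge2$, this average can be
non-negative for a function $\phi$ which is a thin bump minus a thick one. Testing the
kernel on the graph of $u$ then compares the two masses. This use of the Fourier
transform is close to the one in Kaufman's proof \cite{K} of Marstrand's projection theorem.

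Section \ref{s2} contains the Lipschitz approximation, and Section \ref{s3} the estimate
for thin sets. Theorems \ref{main}, \ref{density}, and \ref{local} are deduced in Section
\ref{s4}. The examples of Theorem \ref{sharp} are built in Section \ref{s5}.

We close this section by fixing notation. Constant means constant almost everywhere.
Balls are open, $\lambda B$ is the concentric dilate of $B$, and $|E|$ is the Lebesgue
measure of $E$. Unless stated otherwise, $C$ and $c$ are positive constants depending
only on $n$. The Hardy--Littlewood maximal operator is $\mathcal M$, and
$\widehat f(\xi):=\int f(x)e^{-ix\cdot\xi}\,dx$.

\section{Lipschitz Approximation from Level Sets of Difference Quotients}\label{s2}

This section is valid for every $n\ge1$. Its main result uses only slopes in an interval
with a fixed ratio of endpoints. Set
$$\delta_n:=16^{-1/n},\qquad\Lambda:=12/\delta_n,\qquad\kappa:=2^{-n-4}|B(0,1)|.$$

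\begin{proposition}\label{thick}
Let $B$ be a ball of radius $R$, let $u$ be measurable on $3B$, and let $t>0$. There is
a $6t$-Lipschitz function $g$ on $\rn$ such that
$$|\{x\in B:\ u(x)\ne g(x)\}|\le C\mu_{u,3B}([t,\Lambda t])+C|\{x\in3B:\ |u(x)|>tR\}|.$$
\end{proposition}

\begin{proof}
For $y\in3B$, let $\Gamma(y):=\{z\in3B:\ t\le Q_u(y,z)\le\Lambda t\}$. Define
$$Z_1:=\left\{y\in3B:\ |u(y)|>tR\ \text{ or }\int_{\Gamma(y)}\frac{dz}{|y-z|^n}>\kappa\right\},
\qquad Z:=Z_1\cup\{\mathcal M\one_{Z_1}>1/16\}.$$
By the Chebyshev inequality and the weak type $(1,1)$ of $\mathcal M$, the measure $|Z|$
obeys the required bound. If $y\in3B\setminus Z_1$ and $B'$ is a ball of radius $r$
containing $y$, then
\begin{equation}\label{gamma}
|\Gamma(y)\cap B'|\le(2r)^n\kappa=|B'|/16.
\end{equation}

Fix $x\in B\setminus Z$, and let $r_j:=2^{1-j}R$ and $B_j:=B(x,r_j)\subset3B$ for $j\ge0$.
We claim that
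\begin{equation}\label{descent}
|u(y)-u(x)|\le3tr_j\qquad\text{for all }y\in B_j\setminus Z_1.
\end{equation}
For $j=0$, this holds because $|u|\le tR$ on $3B\setminus Z_1$. Suppose that it holds for
$j$, and let $y\in B_{j+1}\setminus Z_1$. By \eqref{gamma} and $x\notin Z$, each of the sets
$$Z_1,\quad\Gamma(x),\quad\Gamma(y),\quad B(x,\delta_nr_{j+1}),\quad B(y,\delta_nr_{j+1})$$
covers at most $1/16$ of $B_{j+1}$. Choose $z\in B_{j+1}$ outside all five. The values of
$u$ at $x$, $y$, and $z$ differ by at most $6tr_j=12tr_{j+1}$, so $Q_u(x,z)$ and
$Q_u(y,z)$ are at most $\Lambda t$. Since $z\notin\Gamma(x)\cup\Gamma(y)$, both are in
fact smaller than $t$. Hence
$$|u(y)-u(x)|\le t|y-z|+t|z-x|\le3tr_{j+1},$$
which proves \eqref{descent}.

Given $y\in B\setminus Z$ with $y\ne x$, apply \eqref{descent} with
$r_{j+1}\le|x-y|<r_j$. It follows that $u$ is $6t$-Lipschitz on $B\setminus Z$, and we
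take for $g$ a McShane extension.
\end{proof}

Two elementary lemmas turn such approximations into information on $u$.

\begin{lemma}\label{zero}
If $\mu_{u,\Omega}$ is locally finite and $g$ is Lipschitz, then $\nabla g=0$ almost
everywhere on $\{x\in\Omega:\ u(x)=g(x)\}$.
\end{lemma}

\begin{proof}
For almost every $x\in\Omega$ and every $k\in\mathbb N$,
$$\int_\Omega\one_{[1/k,k]}(Q_u(x,y))\,\frac{dy}{|x-y|^n}<\infty.$$
Let $x$ be a density point of $\{u=g\}$ which belongs to this set, and at which $g$ is
differentiable with $a:=|\nabla g(x)|>0$. Then $Q_u(x,y)\in[a/3,2a]$ on a fixed
proportion of every small dyadic annulus centered at $x$. So the integral above diverges
for large $k$, and such points form a null set.
\end{proof}

\begin{lemma}\label{limit}
Let $u$ be measurable on a ball $B$. Suppose that $g_k$ are Lipschitz,
$|\{x\in B:\ u(x)\ne g_k(x)\}|\to0$, and $\limsup_k\int_B|\nabla g_k|\le M<\infty$.
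Then $u\in BV(B)$ and $|Du|(B)\le M$.
\end{lemma}

\begin{proof}
Let $m_k$ be the mean of $g_k$ on $B$. By the Poincar\'e inequality and compactness in
$BV$, along a subsequence $g_k-m_k$ converges in $L^1(B)$ and almost everywhere to some
$w$ with $|Dw|(B)\le M$. We may also assume that $g_k\to u$ almost everywhere. Then
$m_k$ converges, and $u-w$ is constant.
\end{proof}

\section{Estimates for Thin Sets of Slopes}\label{s3}

In this section, $n\ge2$. We replace the thick interval in Proposition \ref{thick} by an
arbitrary set of positive measure. The resulting estimate is the core of the paper.

\begin{theorem}\label{thin}
Let $u$ be measurable on an open set $\Omega$, with $\mu_{u,\Omega}$ locally finite. Let
$B$ be a ball of radius $R$ with $4B\subset\Omega$, and let $t>0$. There is a Lipschitz
function $g$ such that
$$|\{x\in B:\ u(x)\ne g(x)\}|+\frac1t\int_B|\nabla g|
\le Ct\rho_{u,\Omega}(t)+C\int_{4B}\min\left\{1,\frac{u(x)^2}{t^2R^2}\right\}dx.$$
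\end{theorem}

\subsection{A Positivity Inequality}

We call a real function $\phi\in C_c^\infty((0,\infty))$ \emph{admissible} if, for every $s>0$,
\begin{equation}\label{adm}
\int_0^s\phi(\tau)\,d\tau\ge0\qquad\text{and}\qquad
\int_0^1\phi(s\tau)(1-\tau^2)^{\frac{n-3}2}\,d\tau\ge0.
\end{equation}
An admissible function may change sign.

\begin{proposition}\label{pos}
Let $u$ be measurable on an open set $\Omega$, with $\mu_{u,\Omega}$ locally finite. Let
$\chi\in C_c^\infty(\Omega)$ satisfy $0\le\chi\le1$ and $|\nabla^2\chi|\le A$, and let
$\phi$ be admissible and supported in $[a,b]\subset(0,\infty)$. Then
$$\iint\chi(x)\chi(y)\frac{\phi(Q_u(x,y))}{|x-y|^n}\,dx\,dy
\ge-C\int_0^\infty|\phi(s)|\frac{ds}s\int_\Omega\min\left\{1,\frac{Au(x)^2}{a^2}\right\}dx.$$
\end{proposition}

\begin{proof}
Extend $\phi$ to an even function on $\rr$. Choose an even $\Phi\in C_c^\infty(\rr)$,
supported in $[-1,1]$ and non-increasing on $[0,\infty)$, with $\int\Phi=1$ and
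$\widehat\Phi\ge0$. The convolution of a symmetric decreasing bump with itself will do.
Let $\Phi_\ep:=\ep^{-1}\Phi(\cdot/\ep)$. For $z\in\rn\setminus\{0\}$ and $v\in\rr$, put
$$K(z,v):=|z|^{-n}\phi(v/|z|),\qquad
K_\ep(z,v):=[K(z,\cdot)*\Phi_\ep](v)=|z|^{1-n}\int_\rr\phi(s)\Phi_\ep(v-|z|s)\,ds.$$
These kernels are even in $z$ and in $v$. We proceed in three steps.

\emph{Step 1) Positive definiteness.} With $k_\eta(z):=|z|^{1-n}\widehat\phi(|z|\eta)$,
Fourier inversion in $v$ gives
$$K_\ep(z,v)=\frac1{2\pi}\int_\rr k_\eta(z)\widehat\Phi(\ep\eta)e^{iv\eta}\,d\eta.$$
For $\eta\ne0$, we have $k_\eta\in L^1(\rn)$ and, in polar coordinates,
$$\widehat{k_\eta}(\xi)=\int_{\mathbb S^{n-1}}\int_0^\infty\widehat\phi(r\eta)\cos(r\xi\cdot\theta)\,dr\,d\theta
=\frac\pi{|\eta|}\int_{\mathbb S^{n-1}}\phi\left(\frac{\xi\cdot\theta}\eta\right)d\theta.$$
The last integral is a positive multiple of the second integral in \eqref{adm} with
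$s=|\xi|/|\eta|$, so $\widehat{k_\eta}\ge0$. Therefore the function
$F_\eta:=\chi(e^{i\eta u}-1)\in L^2(\rn)$ satisfies
$$\iint k_\eta(x-y)F_\eta(x)\overline{F_\eta(y)}\,dx\,dy\ge0.$$
Multiply by $\widehat\Phi(\ep\eta)/(2\pi)$ and integrate in $\eta$. The triple integral
converges absolutely, since $|k_\eta(z)|\le\|\phi\|_{L^1}|z|^{1-n}$ and $\chi$ has compact
support. Expanding the product $F_\eta(x)\overline{F_\eta(y)}$, we get
\begin{equation}\label{IJ}
I_\ep\ge2J_\ep,
\end{equation}
where
\begin{align*}
I_\ep&:=\iint\chi(x)\chi(y)[K_\ep(x-y,u(x)-u(y))-K_\ep(x-y,0)]\,dx\,dy,\\
J_\ep&:=\iint\chi(x)\chi(y)[K_\ep(x-y,u(x))-K_\ep(x-y,0)]\,dx\,dy.
\end{align*}

\emph{Step 2) The limit of $J_\ep$.} The function
$$H(x,v):=\int_0^\infty\phi(s)\int_{\mathbb S^{n-1}}\chi\left(x+\frac{|v|\theta}s\right)d\theta\,\frac{ds}s$$
is bounded and continuous. For $v\ne0$ it equals $\int\chi(y)K(x-y,v)\,dy$, and
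$\int|K(z,v)|\,dz$ is finite and independent of $v$. By the Fubini theorem,
$\int\chi(y)K_\ep(x-y,v)\,dy=[H(x,\cdot)*\Phi_\ep](v)$ for every $v$. Thus
$$\lim_{\ep\to0}J_\ep=\int\chi(x)[H(x,u(x))-H(x,0)]\,dx.$$
The linear term in the Taylor expansion of $\chi$ has mean zero on spheres. Hence
\begin{equation}\label{Jlim}
\left|\lim_{\ep\to0}J_\ep\right|\le C\int_0^\infty|\phi(s)|\frac{ds}s
\int_\Omega\min\left\{1,\frac{Au(x)^2}{a^2}\right\}dx.
\end{equation}

\emph{Step 3) The upper limit of $I_\ep$.} In this step, $C'$ may depend on $\phi$ and
$\chi$, but not on $\ep$ or on the parameter $\sigma$ below. We have
$$|K_\ep(z,v)|\le C'\min\{|z|^{-n},\ep^{-1}|z|^{1-n}\},\qquad
|\partial_vK_\ep(z,v)|\le C'\ep^{-2}|z|^{1-n},$$
and $K_\ep(z,v)=0$ unless $a|z|-\ep\le|v|\le b|z|+\ep$. Moreover,
\begin{equation}\label{diag}
K_\ep(z,0)=2|z|^{1-n}\int_0^\infty\phi(s)\Phi_\ep(|z|s)\,ds\ge0,
\end{equation}
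by an integration by parts, the first condition in \eqref{adm}, and the monotonicity of $\Phi$.

On the set $\{|x-y|>2\ep/a\}$, the term $K_\ep(x-y,0)$ vanishes, and the other term is
bounded by $C'|x-y|^{-n}\one_{[a/2,2b]}(Q_u(x,y))$. By local finiteness and dominated
convergence, this part of $I_\ep$ tends to the left-hand side of the asserted inequality.

For the set $\{|x-y|\le2\ep/a\}$, fix $0<\sigma<\min\{1,1/(2b)\}$ and distinguish three ranges.
\begin{itemize}
\item If $Q_u<\sigma$, the bracket in $I_\ep$ is at most $C'\sigma\ep^{-2}|x-y|^{2-n}$ in
absolute value. These pairs contribute at most $C'\sigma$.
\item If $\sigma\le Q_u\le1/\sigma$, the bracket is at most $C'|x-y|^{-n}$ in absolute
value. The contribution tends to $0$ with $\ep$, because
$\mu_{u,\Omega}([\sigma,1/\sigma])<\infty$.
\item If $Q_u>1/\sigma$, then $K_\ep(x-y,u(x)-u(y))=0$ unless $|x-y|\le2\sigma\ep$. By
\eqref{diag}, the contribution is bounded from above by $C'\sigma$.
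\end{itemize}
Letting $\ep\to0$ and then $\sigma\to0$, we obtain
$$\limsup_{\ep\to0}I_\ep\le\iint\chi(x)\chi(y)\frac{\phi(Q_u(x,y))}{|x-y|^n}\,dx\,dy.$$
Together with \eqref{IJ} and \eqref{Jlim}, this gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thin}}

The hypothesis $n\ge2$ enters through the following lemma. Fix
$\zeta\in C_c^\infty((4,9\Lambda))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[8,8\Lambda]$.

\begin{lemma}\label{test}
There is $c_0=c_0(n)>0$ such that, for every $t>0$ and every non-negative
$\psi\in C_c^\infty((t/2,3t))$ with $\int\psi=1$, the function
$\phi(s):=\psi(s)-c_0t^{-1}\zeta(s/t)$ is admissible.
\end{lemma}

\begin{proof}
The support of $\psi$ lies to the left of that of $\zeta(\cdot/t)$. So the first
condition in \eqref{adm} holds if $c_0\le1/(9\Lambda)$, and the second one is clear for
$s\le4t$. If $s>4t$, then $\psi(s\tau)=0$ for $\tau\ge3/4$, whence
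$$\int_0^1\psi(s\tau)(1-\tau^2)^{\frac{n-3}2}\,d\tau\ge\frac cs.$$
On the other hand,
$$\frac1t\int_0^1\zeta(s\tau/t)(1-\tau^2)^{\frac{n-3}2}\,d\tau
\le\frac1t\int_0^{\min\{1,9\Lambda t/s\}}\frac{d\tau}{\sqrt{1-\tau^2}}\le\frac Cs.$$
It suffices to take $c_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Write
$$m:=\mu_{u,3B}([8t,8\Lambda t]),\qquad e:=\int_{4B}\min\left\{1,\frac{u^2}{t^2R^2}\right\}.$$
Choose $\chi\in C_c^\infty(4B)$ with $0\le\chi\le1$, $\chi=1$ on $3B$, and
$|\nabla^2\chi|\le CR^{-2}$. Apply Proposition \ref{pos} on $4B$ to the function $\phi$
of Lemma \ref{test}. Since $\int|\phi(s)|\,ds/s\le C/t$, we find that
$$\int\psi\,d\mu_{u,\Omega}\ge\frac{c_0m-Ce}t.$$
As $\psi$ is arbitrary, $\mu_{u,\Omega}$ dominates $(c_0m-Ce)/t$ times Lebesgue measure
on $(t/2,3t)$. Therefore
$$m\le Ct\rho_{u,\Omega}(t)+Ce.$$
Proposition \ref{thick}, with $8t$ in place of $t$, now gives a $48t$-Lipschitz function
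$g$ with $|B\cap\{u\ne g\}|\le C(m+e)$. By Lemma \ref{zero},
$\int_B|\nabla g|\le48t|B\cap\{u\ne g\}|$.
\end{proof}

\section{Applications to the Brezis--Ignat Problem}\label{s4}

It remains to dispose of the last term in Theorem \ref{thin}. On $\rn$ we let
$R\to\infty$, and on a domain we let $t\to\infty$.

\subsection{The Whole Space}

\begin{lemma}\label{decay}
Under the assumptions of Theorem \ref{density}, there is $\gamma\in\rr$ such that
$$\int_{\rn}\min\{1,(u-\gamma)^2\}<\infty.$$
\end{lemma}

\begin{proof}
Apply Proposition \ref{thick} with $B=B(0,R)$, $R\ge1$, and $t=4L$. The set
$\{x\in3B:\ |u(x)|>tR\}$ is contained in the set in \eqref{growth}. So we get
$6t$-Lipschitz functions $g_R$ with
$$|B(0,R)\cap\{u\ne g_R\}|\le M,$$
where $M<\infty$ does not depend on $R$. There is a bounded set of measure greater than
$M$ on which $u$ is bounded, and for large $R$ the function $g_R$ agrees with $u$
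somewhere on it. Hence a sequence $g_{R_k}$, with $R_k\to\infty$, converges locally
uniformly to a Lipschitz function $g$. The Fatou lemma gives $|\{u\ne g\}|\le M$.

By Lemma \ref{zero}, $\nabla g\in L^1(\rn)$. The Sobolev inequality
\cite[Theorem 3.47]{AFP} yields $\gamma$ with $g-\gamma\in L^{n/(n-1)}(\rn)$. Since
$n/(n-1)\le2$, the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Subtracting a constant does not change $\mu$. By Lemma \ref{decay} and dominated
convergence, we may thus assume that, for each $t>0$,
\begin{equation}\label{tail}
\lim_{R\to\infty}\int_{\rn}\min\left\{1,\frac{u^2}{t^2R^2}\right\}=0.
\end{equation}
Write $\rho:=\rho_{u,\rn}$. Let $\{t_k\}$ be any sequence in $(0,\infty)$. Applying
Theorem \ref{thin} on $B(0,R_k)$, with $R_k\ge k$ large enough, we obtain Lipschitz
functions $g_k$ such that
\begin{equation}\label{gk}
|B(0,k)\cap\{u\ne g_k\}|\le Ct_k\rho(t_k)+\frac1k,\qquad
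\int_{B(0,k)}|\nabla g_k|\le Ct_k^2\rho(t_k)+\frac1k.
\end{equation}

If $t_k(1+t_k)\rho(t_k)\to0$ for some sequence, then \eqref{gk} and Lemma \ref{limit}
show that $u$ is constant. Otherwise $\rho(t)\ge c/[t(1+t)]$ for all $t$, with some $c>0$
depending on $u$. Splitting $S$ along dyadic intervals gives (i).

For (ii), choose $t_k\to\infty$ with $t_k^2\rho(t_k)\to M$, and use \eqref{gk} and Lemma
\ref{limit} on each ball.

For (iii), let $0\le\psi\in C_c^\infty((0,\infty))$. When $n\ge3$, the function
$(1-\tau^2)^{(n-3)/2}$ is non-negative and non-increasing on $[0,1]$. An integration by
parts then shows that $\psi'$ is admissible. Apply Proposition \ref{pos} with
$\chi=\chi_0(\cdot/R)$, where $\chi_0$ is a cut-off function equal to $1$ near the origin,
and let $R\to\infty$. By \eqref{tail}, $\int\psi'\,d\mu\ge0$. So the distributional
derivative of $\mu$ is non-positive, which is (iii).
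\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that (ii) fails, and let $u:=\one_B$ with $B$ the unit ball. Then $u$
satisfies \eqref{growth}. Since $|B\triangle(B+z)|\le C\min\{1,|z|\}$,
$$E_\omega(u,\rn)\le C\int_0^\infty\omega(1/r)\min\{1,r\}\,\frac{dr}r
\le C\int_0^\infty\frac{\omega(t)}{t(1+t)}\,dt<\infty.$$
Thus (i) fails, also in its restricted form.

Now assume (ii), and let $E_\omega(u,\rn)<\infty$. We consider two cases.

\emph{Case 1) $u$ satisfies \eqref{growth}.} If $u$ were not constant, Theorem
\ref{density}(i) and condition (ii) would give $E_\omega(u,\rn)=\infty$.

\emph{Case 2) $\liminf_{t\to\infty}\omega(t)>0$.} Then $\inf_{t\ge1}\omega(t)>0$, so
$\mu_{u,\rn}([1,\infty))<\infty$. Hence
$$Z:=\left\{x\in\rn:\ \int_{\{z:\,Q_u(x,z)\ge1\}}\frac{dz}{|x-z|^n}>\kappa\right\}$$
has finite measure. Let $x,y\notin Z$ be distinct. As in \eqref{gamma}, the ball
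$B(x,2|x-y|)$ contains a point $z$ with $Q_u(x,z)<1$ and $Q_u(y,z)<1$. This gives
$|u(x)-u(y)|\le5|x-y|$. So $u$ satisfies \eqref{growth}, and Case 1) applies.
\end{proof}

\subsection{General Domains}

\begin{proof}[Proof of Theorem \ref{local}]
We have $\liminf_{t\to\infty}t^2\rho_{u,\Omega}(t)=0$. Indeed, otherwise $\mu_{u,\Omega}$
would dominate a positive multiple of $dt/t^2$ near infinity, and \eqref{ignat} would give
$E_\omega(u,\Omega)=\infty$. Choose $t_k\to\infty$ with $t_k^2\rho_{u,\Omega}(t_k)\to0$.

Let $B$ be a ball of radius $R$ with $\overline{4B}\subset\Omega$, and let
$A:=\sup_{\lambda>0}\lambda|4B\cap\{|u|>\lambda\}|$. Then
$$e(t):=\int_{4B}\min\left\{1,\frac{u^2}{t^2R^2}\right\}
=\frac2{t^2R^2}\int_0^{tR}\lambda\,|4B\cap\{|u|>\lambda\}|\,d\lambda\le\frac{2A}{tR}.$$
By Theorem \ref{thin} and Lemma \ref{limit}, $u\in BV(B)$ and
\begin{equation}\label{boot}
|Du|(B)\le C\limsup_{t\to\infty}te(t).
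\end{equation}
As $B$ is arbitrary, $u\in L^1_{\rm loc}(\Omega)$. The integrand
$t\min\{1,u^2/(tR)^2\}$ is bounded by $|u|/R$ and tends to $0$ pointwise, so in fact
$te(t)\to0$. By \eqref{boot}, $u$ is constant on each such $B$, hence on $\Omega$.
\end{proof}

\section{Sharpness}\label{s5}

Both examples are limits of step functions $u_k$ such that, for almost every $x$, the
sequence $u_k(x)$ is eventually constant. For such limits, the Fatou lemma gives
$\int f\,d\mu_u\le\liminf_k\int f\,d\mu_{u_k}$ for every Borel function $f\ge0$. The weight
is supplied by the next lemma.

\begin{lemma}\label{weight}
Let $\mu$ be a Borel measure on $(0,\infty)$, and let $\omega_0\in\cw$ satisfy
$\int\omega_0\,d\mu<\infty$. Suppose that $I_k\subset(1,\infty)$ are disjoint bounded open
intervals tending to infinity, with $\mu(I_k)\le2^{-k}\int_{I_k}t^{-2}\,dt$. Then there is
$\omega\in\cw$ satisfying $\omega\ge\omega_0$, \eqref{ignat}, and $\int\omega\,d\mu<\infty$.
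\end{lemma}

\begin{proof}
Choose $\omega_k\in C_c(I_k)$ with $0\le\omega_k\le(\int_{I_k}t^{-2}\,dt)^{-1}$ and
$\int\omega_k(t)t^{-2}\,dt\ge1/2$. Put $\omega:=\omega_0+\sum_{k\ge1}\omega_k$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}(i)}

The construction is a quantitative version of the one of Gobbino and Picenni \cite{GP}:
each jump is covered by a thin layer carrying a much larger value.

Let $B_k:=B(0,k+1)$ and $u_1:=\one_{B(0,1)}$ on $B_1$. Suppose that $u_k\ge0$ is defined on
$B_k$, is radial, and is locally constant off a finite union $\Sigma_k$ of spheres. Let
$M_k:=\max u_k$. For a large $T_k$, put
$$G_k:=\{x\in B_k:\ \operatorname{dist}(x,\Sigma_k)<M_k/T_k\},\qquad A_k:=B_k\setminus G_k,$$
and define
$$u_{k+1}:=u_k\ \text{ on }A_k,\qquad u_{k+1}:=M_{k+1}:=M_k+4(k+2)T_k\ \text{ on }B_{k+1}\setminus A_k.$$
Below, $C_k$ denotes constants independent of $T_k$. We have $|G_k|\le C_k/T_k$, and the
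perimeter of $A_k$ is at most $C_k$. Write $\mu_k:=\mu_{u_k,B_k}$.

Two points of $A_k$ at which $u_k$ differs are at distance at least $2M_k/T_k$, so their
quotient is at most $T_k/2$. A point of $A_k$ and a point of $B_{k+1}\setminus A_k$ have
quotient at least $2T_k$. Hence $\mu_{k+1}=\mu_k'+\nu_k$, where $\mu_k'\le\mu_k$ is carried
by $(0,T_k/2]$ and $\nu_k$ is carried by $[2T_k,\infty)$. The total mass of $\nu_k$ is at most
$$2\int_{|z|\le2(k+2)}|A_k\setminus(A_k+z)|\,\frac{dz}{|z|^n}\le C_k.$$
The measure $\mu_1$ is finite for the same reason.

Choose $T_k>4T_{k-1}$, with $T_0:=1$, so large that
$$\int\omega_0\,d\nu_k\le2^{-k},\qquad|G_k|\le2^{-k-1}|B(0,1)|,\qquad
t|G_k|\le2^{-k}h(t)\ \text{ for }0<t<M_{k+1}.$$
The first requirement can be met because $\omega_0$ tends to $0$. For the third, note that
$t|G_k|\le C_k/\sqrt{T_k}$ if $t\le\sqrt{T_k}$, while $t|G_k|\le C_k$ and
$h(t)\ge h(\sqrt{T_k})$ for the remaining $t$.

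Since $\sum_k|G_k|\le|B(0,1)|/2$, the limit $u$ exists almost everywhere and takes both
values $0$ and $1$ on sets of positive measure. The measure $\mu:=\mu_{u,\rn}$ satisfies
$\int\omega_0\,d\mu<\infty$ and $\mu((T_k/2,2T_k))=0$ for all $k$. So Lemma \ref{weight}
provides $\omega$. Finally, if $B\subset B_m$ and $t>M_m$, then
$$|B\cap\{u>t\}|\le\sum_{k\ge m:\ M_{k+1}>t}|G_k|\le\frac{h(t)}t.\eqno\qed$$

\subsection{Proof of Theorem \ref{sharp}(ii)}

On the line, $Q_v(x,y)=T$ means that one of the two maps $x\mapsto x\pm v(x)/T$ takes the
same value at $x$ and $y$. We make both maps injective by a modification that is small in
weak $L^1$. A step function on $(0,1)$ is called \emph{rational} if its values and its
jump points are rational. We abbreviate $\mu_{v,(0,1)}$ to $\mu_v$.

\begin{lemma}\label{step}
Let $u$ be a non-constant rational step function, $\delta\in(0,1)$, and $S\ge1$. There are
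a rational step function $v$ and $T>S$ such that
\begin{itemize}
\item[{\rm(i)}] $|\{v\ne u\}|\le\delta$ and $\lambda|\{|v-u|>\lambda\}|\le\delta$ for all $\lambda>0$;
\item[{\rm(ii)}] $\mu_v(E)\le\mu_u(E)+\delta$ for all Borel sets $E\subset(0,S]$;
\item[{\rm(iii)}] $\mu_v((T,T+s))=O(s^2)$ as $s\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an integer $q>48/\delta$ such that $qu$ is integer-valued. Let $T$ be a large integer
such that all jump points of $u$ lie in $T^{-1}\mathbb Z$, and put $P:=qT$. Divide $(0,1)$
into $P$ equal cells, indexed by $0\le i<P$, and let $F(i)$ be the value of $qu$ on cell
$i$. For $\sigma\in\{+1,-1\}$, the map $x\mapsto x+\sigma u(x)/T$ translates cell $i$ to
position
$$G_\sigma(i):=i+\sigma F(i).$$
We say that cell $i$ occupies the \emph{slot} $(G_\sigma(i),\sigma)$, which has \emph{type}
$\sigma$. Our aim is to change $F$ on a bounded number of cells so that no slot is occupied
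twice. Implicit constants in this proof do not depend on $T$.

\emph{Step 1) Releasing the cells near the jumps.} Let $A:=\max|F|$. Consider a jump
between cells $J-1$ and $J$, where $F$ changes from $F_\ell$ to $F_r$. Release the $2A$ cells
$J-A\le i<J+A$, that is, leave their values undefined for now. Do so at every jump. For
large $T$, the retained cells occupy distinct slots. Near $J$, the slots of type $\sigma$ at
the positions in $[J-A+\sigma F_\ell,\,J+A+\sigma F_r)$ are free. Their number is
$2A+\sigma(F_r-F_\ell)\ge0$, so there are $4A$ free slots of the two types together. Allot
two of them to each released cell.

\emph{Step 2) Chains.} Suppose that $(y,-\sigma)$ is free and that $(z,\sigma)$ is occupied
by a retained cell. We free the second slot at the price of the first. Put $y_0:=y$ and
$z_1:=z$. Given $y_{j-1}$ and $z_j$, let $h_j$ be the cell with $G_\sigma(h_j)=z_j$, and put
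$y_j:=G_{-\sigma}(h_j)$. Give $h_j$ the new value $\sigma(h_j-y_{j-1})$. It then occupies
$(y_{j-1},-\sigma)$ and $(z_{j+1},\sigma)$, where $z_{j+1}:=2h_j-y_{j-1}$, and it vacates
$(y_j,-\sigma)$ and $(z_j,\sigma)$. Continue until $z_{j+1}/P$ lies outside $[0,1]$.

If $z-y$ has size comparable to $P$, the number of steps is bounded, and
$$h_j,\ y_j,\ z_j=y+j(z-y)+O(1).$$
The procedure is well defined and creates no double occupation, provided that the points
$[y+j(z-y)]/P$, $j\ge1$, of all the chains used, including their exit points, stay at a
fixed distance from one another, from the jump points, and from $0$ and $1$.

\emph{Step 3) Choice of the chains.} Enumerate the released cells by $m=1,\dots,m_0$; their
number and their offsets from the jumps do not depend on $T$. Before choosing $T$, fix
$$\theta_m\in(\ep_04^{-m},2\ep_04^{-m}),\qquad\theta_m'\in(3\theta_m,4\theta_m)$$
such that all these numbers, together with $1$, are rationally independent. Here $\ep_0>0$
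is so small that $x\pm4\theta_1\in(0,1)$ for every jump point $x$.

Let the $m$th released cell have index $i$ and lie next to the jump point $x$. Give it the
value $\Delta:=\lfloor\theta_mP\rfloor$. It then needs the slots $(i+\Delta,+1)$ and
$(i-\Delta,-1)$. If its two allotted slots have opposite types, we free the needed slots by
two chains. If both have type $-\sigma$, we use one of them to free $(i+\sigma\Delta,\sigma)$.
We use the other to free $(i+\lfloor\theta_m'P\rfloor,\sigma)$, and the latter to free
$(i-\sigma\Delta,-\sigma)$.

Up to $O(1/P)$, the points of these chains are $x\pm j\theta_m$ in the first case, and
$$x+j\sigma\theta_m,\qquad x+j\theta_m',\qquad x-j\sigma\theta_m+(1-j)\theta_m'$$
in the second, with $j\ge1$. By rational independence, all these points, for all $m$, are
distinct and irrational. So the proviso of Step 2) holds for large $T$. Let $v$ be $1/q$
times the modified $F$. No slot is occupied twice, so both maps $x\mapsto x\pm v(x)/T$ are
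injective outside a finite set.

\emph{Step 4) Verification.} The chains belonging to $m$ have steps between $\theta_m$ and
$5\theta_m$. So at most $4/\theta_m$ cells are modified on account of $m$, and on them
$\theta_mT/2\le|v-u|\le6\theta_mT$. Hence $|\{v\ne u\}|=O(1/T)$. Since
$\theta_{m+1}\le\theta_m/2$, we also have
$$\lambda|\{|v-u|>\lambda\}|\le\lambda\sum_{m:\ 6\theta_mT>\lambda}\frac4{\theta_mqT}\le\frac{48}q.$$
This proves (i).

For (ii), pairs of unmodified cells contribute at most $\mu_u(E)$. On a modified cell and an
unmodified one, and also on two different released cells, the values of $v$ differ by at
least a fixed multiple of $T$. These pairs have $Q_v>S$ for large $T$. Any other two modified
cells are at a distance bounded from below, and such pairs contribute $O(T^{-2})$ in total.

For (iii), fix $T$, and let $I$ and $I'$ be cells on which the values of $v$ differ by $w>0$.
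By injectivity, the Lipschitz function $r\mapsto|(I+r)\cap I'|+|(I-r)\cap I'|$ vanishes at
$r=w/T$. The contribution of $I\times I'$ to $\mu_v((T,T+s))$ is its integral against $dr/r$
over $(w/(T+s),w/T)$, which is $O(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Start with $u_1:=\one_{(1/2,1)}$. Apply Lemma \ref{step} to $u_k$, with parameters $\delta_k$
and $S_k$, to obtain $u_{k+1}$ and $T_k$. By part (iii) of the lemma, there is an interval
$I_k=(T_k,T_k+s_k)$ with $s_k<1$ such that
$$\mu_{u_{k+1}}(I_k)\le2^{-k-1}a_k,\qquad\text{where }a_k:=\int_{I_k}t^{-2}\,dt.$$
We take $S_1:=1$ and $S_{k+1}:=T_k+1$. We choose $\delta_k\le8^{-k}$ so small that also
$\delta_k\le2^{-k-1}a_j$ for all $j<k$.

Since $\sum_k\delta_k<1/2$, the functions $u_k$ are non-constant and converge to a non-constant
$u$. By Lemma \ref{step}(ii), the measure $\mu_u$ is locally finite and
$\mu_u(I_k)\le2^{-k}a_k$. Local finiteness gives some $\omega_0\in\cw$ with
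$\int\omega_0\,d\mu_u<\infty$, and then Lemma \ref{weight} provides $\omega$. Finally, for each
$m$ and $\lambda>2\|u_m\|_{L^\infty}$,
$$\lambda|\{|u|>\lambda\}|\le\lambda\sum_{k\ge m}|\{|u_{k+1}-u_k|>2^{-k-1}\lambda\}|
\le\sum_{k\ge m}2^{k+1}8^{-k}.$$
The right-hand side tends to $0$ as $m\to\infty$.
\end{proof}

\end{document}
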